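\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\def\M{\mathcal{M}_{g}}
\def\H{\mathcal{H}_{g}}
\def\Sg{\Sigma_{g}}
\def\Z{\mathbb{Z}}
\def\lc{\ell_{\mathcal{C}}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Conjugate pseudo-Anosov generators]
{Conjugate pseudo-Anosov generators of mapping class groups in every genus at least two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hirose and Monden showed that two conjugate pseudo-Anosov elements with arbitrarily large dilatations generate the mapping class group of a closed oriented surface of genus at least nine.
We prove that this holds exactly when the genus is at least two, and that the same is true for the hyperelliptic mapping class group, which answers a question of theirs.
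In genus at least four, we show that the two generators of the mapping class group can even be chosen with arbitrarily large translation length on the curve graph.
We also remove the restriction on the genus from their result on reducible generators, and we show that three involutions generate the mapping class groups of genus four and five.
\end{abstract}

\maketitle

\section{Introduction}
We write $\M$ for the mapping class group of the closed connected oriented surface $\Sg$ of genus $g\geq 1$, and $\H$ for the hyperelliptic mapping class group, the centralizer in $\M$ of a hyperelliptic involution $\iota$.
The two groups coincide for $g=1,2$.

Lickorish \cite{Li} and Humphries \cite{Hu} gave the standard generating sets of $\M$ by Dehn twists, and Birman and Hilden \cite{BH} did the same for $\H$.
Wajnryb \cite{Wa} found a generating set of $\M$ with two elements, the least possible number, and one may ask how special two generators can be.
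Korkmaz \cite{Ko1} showed that one of them can be a Dehn twist, and that for $g\geq 3$ they can be conjugate elements of order $4g+2$.
Yildiz \cite{Yi2} obtained two generators of order $g$ for $g\geq 6$.
There are infinitely many Nielsen classes of generating pairs, by Hirose and Monden \cite{HM2} for $g\geq 8$ and by Yang \cite{Ya} for $g\geq 2$.

A mapping class is periodic, reducible or pseudo-Anosov, where for $g=1$ the last term means Anosov.
Hirose and Monden \cite{HM} studied generating pairs of each type.
They proved that $\M$ and $\H$ are generated by two pseudo-Anosov elements for all $g\geq 1$.
For $\M$ with $g\geq 9$, they showed that the two elements can be conjugate and have arbitrarily large dilatation, while for $3\leq g\leq 8$ they needed three conjugates.
They left open whether $\H$ is generated by two conjugate pseudo-Anosov elements.
Our first theorem settles the problem for both groups in every genus.

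\begin{thm}\label{thm:A}
Let $G$ be $\M$ or $\H$.
If $g\geq 2$, then $G$ is generated by two pseudo-Anosov elements which are conjugate in $G$ and have arbitrarily large dilatation.
If $g=1$, then no two conjugate pseudo-Anosov elements generate $G$.
\end{thm}

There is a more demanding sense in which a pseudo-Anosov element can be large.
Let $d$ be the metric on the curve graph of $\Sg$, and let
\[\lc(f)=\lim_{j\to\infty} d(c,f^j(c))/j\]
be the \textit{asymptotic translation length} of $f\in\M$, where $c$ is any vertex.
In a fixed genus, large $\lc$ forces large dilatation \cite{MM}, but not conversely.
For instance, each of the generators in \cite[Theorem 1.2]{HM} takes some curve to a disjoint one, and so has $\lc\leq 1$.
Lanier and Margalit \cite[Theorem 1.4]{LM} proved that for $g\geq 3$ there are pseudo-Anosov elements with arbitrarily large $\lc$ whose conjugates generate $\M$.
We show that two conjugates are enough when $g\geq 4$.

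\begin{thm}\label{thm:B}
For $g\geq 4$, the group $\M$ is generated by two conjugate pseudo-Anosov elements with arbitrarily large asymptotic translation length on the curve graph.
\end{thm}

We have not been able to decide whether Theorem~\ref{thm:B} holds for $g=2,3$, and we do not treat its analogue for $\H$.

We turn to the other two types.
It is shown in \cite{HM} that two conjugate reducible but not periodic elements generate $\H$ for $g\geq 1$ and $\M$ for $g\geq 8$, and the periodic case for $\H$ is left open there.

\begin{thm}\label{thm:C}
For every $g\geq 1$, the group $\M$ is generated by two conjugate reducible but not periodic elements, and $\H$ is not generated by the conjugates of any periodic element.
\end{thm}

Together with \cite{Ko1} and \cite{HM}, Theorems~\ref{thm:A} and~\ref{thm:C} determine which types occur for conjugate generating pairs of $\M$ and $\H$ in every genus.

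The proof of Theorem~\ref{thm:B} also gives involution generators.
Korkmaz \cite{Ko2} proved that three involutions generate $\M$ for $g\geq 8$, and Yildiz \cite{Yi1} extended this to $g\geq 6$.
Guo and Sun \cite{GS} recently showed that $\mathcal{M}_3$ needs four, and $\mathcal{M}_1$ and $\mathcal{M}_2$ are not generated by involutions at all.
The next theorem covers the two remaining cases $g=4,5$.

\begin{thm}\label{thm:D}
For $g\geq 4$, the group $\M$ is generated by three conjugate involutions.
\end{thm}

Several of our tools come from earlier work.
The use of differences $t_xt_y^{-1}$ of Dehn twists follows \cite{Ko1,Ko2}, and Theorem~\ref{thm:A} for $g\geq 3$ starts from a generating pair of \cite{Ko1}.
The first half of Theorem~\ref{thm:C} is a modification of the hyperelliptic argument in \cite{HM}.
For Theorem~\ref{thm:B}, we vary a generator by an element which centralizes a part of the group that is already generated.
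A device of this kind, for roots of Dehn twists, is used in \cite{Ya}, and pseudo-Anosov elements with symmetries also underlie \cite[Theorem 1.4]{LM}.

\section{Preliminaries}\label{Pre}
This section fixes notation, states the results that we quote, and proves four general lemmas.
A general reference is \cite{FM}.
Curves and diffeomorphisms are identified with their isotopy classes, products act from the right to the left, and $[x,y]=xyx^{-1}y^{-1}$.
The right-handed Dehn twist about $c$ is $t_c$, and the algebraic intersection number is $\hat\imath$.
We use the following facts freely.
\begin{itemize}
\item We have $ft_af^{-1}=t_{f(a)}$, and twists about disjoint curves commute.
\item If $a$ and $b$ meet once, then $t_bt_a(b)=a$, $t_a(b)=t_b^{-1}(a)$ and $t_at_bt_a=t_bt_at_b$.
Hence, for a chain of curves $e_1,\ldots,e_l$, the product $t_{e_1}\cdots t_{e_l}$ takes $e_i$ to $e_{i+1}$ for $i<l$.
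\item If $l$ is odd and $e,e'$ are the boundary curves of a regular neighborhood of this chain, then we have the \textit{chain relations}
\[(t_{e_1}t_{e_2}\cdots t_{e_l})^{l+1}=(t_{e_1}^2t_{e_2}\cdots t_{e_l})^{l}=t_et_{e'}.\]
\item The group $\M$ is perfect for $g\geq 3$.
\end{itemize}

We work with two models of $\Sg$.
For the first, let $g\geq 2$, $n=2g+2$ and $\zeta=e^{2\pi\sqrt{-1}/n}$, and regard $\Sg$ as the compact Riemann surface of $y^2=x^n+1$.
For $i\in\Z/n\Z$, let $\alpha_i$ be the preimage under $x$ of the arc of the unit circle from $\zeta^{i-1/2}$ to $\zeta^{i+1/2}$.
Thus $\alpha_i$ meets $\alpha_{i\pm1}$ once and is disjoint from the other $\alpha_j$.
We set
\[\sigma_i=t_{\alpha_i},\quad s=\sigma_1\sigma_2\cdots\sigma_{n-1},\quad \iota(x,y)=(x,-y),\quad u(x,y)=(1/x,\,y/x^{g+1}).\]
A mapping class fixing each of $\alpha_1,\ldots,\alpha_{2g}$ is $1$ or $\iota$ by the Alexander method, so $s$ is one of the two maps $(x,y)\mapsto(\zeta x,\pm y)$.
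It follows that
\begin{equation}\label{eq:sym}
s^n=u^2=1,\quad usu=\iota s^{-1},\quad s(\alpha_i)=\alpha_{i+1},\quad u(\alpha_i)=\alpha_{-i}.
\end{equation}
The curves $\alpha_i$ with $i$ odd cut $\Sg$ into two planar surfaces $\Sigma^+$ and $\Sigma^-$, which are interchanged by $\iota$.
For even $i$, let $\beta_i^\pm\subset\Sigma^\pm$ be the two boundary curves of a regular neighborhood of $\alpha_{i-1}\cup\alpha_i\cup\alpha_{i+1}$.
Each of them meets $\alpha_{i-2}$ and $\alpha_{i+2}$ once and is disjoint from the other $\alpha_j$.
Also, $\beta_i^+$ is disjoint from every $\beta_j^-$.
We put $\beta=\beta_2^+$.

For the second model, let $g\geq 3$.
Remove from the closed unit disk $g$ small open round disks $\Delta_j$ of equal radius centered at $\frac12e^{2\pi\sqrt{-1}j/g}$, where $j\in\Z/g\Z$, and regard $\Sg$ as the double of the resulting planar surface.
Let $b_j=\partial\Delta_j$, let $a_j$ be the double of the radial segment from $\Delta_j$ to the unit circle, and let $c_j$ be the double of the shortest segment from $\Delta_j$ to $\Delta_{j+1}$.
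Then $b_j$ meets each of $a_j,c_{j-1},c_j$ once, and there are no other intersections among these curves.
Let $r$ be the rotation of both copies by $2\pi/g$, which raises all indices by one.
Let $v$ be complex conjugation followed by the interchange of the two copies.
It preserves the orientation, and
\begin{equation}\label{eq:sym2}
r^g=v^2=1,\quad vrv=r^{-1},\quad v(a_j,b_j,c_j)=(a_{-j},b_{-j},c_{-j-1}).
\end{equation}

\begin{thm}\label{thm:known}
Let $g\geq 2$.
\begin{enumerate}
\item[(1)] \textup{(\cite{BH})} The group $\H$ is generated by $\sigma_1,\ldots,\sigma_{2g+1}$.
The quotient $\H/\langle\iota\rangle$ is the mapping class group of the sphere with $2g+2$ marked points, whose abelianization is $\Z/(4g+2)\Z$.
\item[(2)] \textup{(\cite{Hu})} The group $\M$ is generated by $\sigma_1,\ldots,\sigma_{2g}$ and $t_\beta$.
\item[(3)] \textup{(\cite{Li})} For $g\geq 3$, the twists about the curves $a_j,b_j,c_j$ generate $\M$.
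\item[(4)] \textup{(\cite[Theorem 5]{Ko1})} The group $\M$ is generated by $t_\beta$ and $S=\sigma_{2g}\cdots\sigma_2\sigma_1$.
The element $S$ has order $4g+2$, and $S^{2g+1}=\iota$.
\end{enumerate}
\end{thm}

Our pseudo-Anosov elements come from the next two theorems, in which $g\geq 2$.

\begin{thm}[\cite{Pe}]\label{Penner}
If two multicurves in minimal position together fill $\Sg$, then the product of the twists about the components of the first and the inverse twists about the components of the second is pseudo-Anosov.
\end{thm}

\begin{thm}[\cite{Fa}]\label{Fathi}
Let $f\in\M$, and let $\gamma$ be an essential simple closed curve whose orbit under $\langle f\rangle$ fills $\Sg$.
Then $t_\gamma^kf$ is pseudo-Anosov for all but at most seven integers $k$.
\end{thm}

\begin{lem}\label{lem:dil}
In the situation of Theorem~\ref{Fathi}, suppose that $\hat\imath(\gamma,f^j(\gamma))\neq0$ for some $j\geq1$.
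Then $ft_\gamma^k$ is pseudo-Anosov for all large $k$, and its dilatation tends to infinity with $k$.
\end{lem}
\begin{proof}
The first assertion holds because $ft_\gamma^k$ is conjugate to $t_\gamma^kf$.
On $H_1(\Sg;\mathbb{R})$, the element $ft_\gamma^k$ is a rank one perturbation of $f$, so for large $|X|$ we have
\[\det(X-ft_\gamma^k)=\det(X-f)\Bigl(1\pm k\sum_{j\geq1}\hat\imath(\gamma,f^j(\gamma))X^{-j}\Bigr),\]
where the sign depends only on conventions.
The series is nonzero, so some coefficient of this monic polynomial of degree $2g$ tends to infinity in absolute value.
Hence the spectral radius tends to infinity, and it is a lower bound for the dilatation.
\end{proof}

By Masur and Minsky \cite{MM}, the curve graph is Gromov hyperbolic for $g\geq2$, and $f$ is pseudo-Anosov if and only if $\lc(f)>0$.
A pseudo-Anosov element $\phi$ has an attracting fixed point $\phi^+$ and a repelling fixed point $\phi^-$ on the Gromov boundary.
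The action of $\M$ is non-elementary, so $\M$ does not preserve the pair $\{\phi^+,\phi^-\}$ (see \cite{BF}).
We include the proof of the following standard fact.

\begin{lem}\label{lem:hyp}
Let $h,\phi\in\M$ with $\phi$ pseudo-Anosov.
If $h(\phi^+)\neq\phi^-$, then $\lc(h\phi^k)\to\infty$ as $k\to\infty$.
\end{lem}
\begin{proof}
Let $\delta$ be a constant for which the Gromov product satisfies $(x|z)_p\geq\min\{(x|y)_p,(y|z)_p\}-\delta$.
Fix a vertex $o$, and write $f=h\phi^k$, $o_j=f^j(o)$ and $R=d(o_0,o_1)$.
As $k\to\infty$, we have $o_1\to h(\phi^+)$ and $o_{-1}\to\phi^-$.
Hence $R\to\infty$, while $(o_{-1}|o_1)_{o_0}\leq C$ for a constant $C$ independent of $k$.

Take $k$ so large that $R>2C+2\delta$.
We claim that $(o_0|o_{j+1})_{o_j}\leq C+\delta$ for all $j\geq1$.
This is clear for $j=1$.
If it holds for $j-1$, then
\[(o_0|o_{j-1})_{o_j}=R-(o_0|o_j)_{o_{j-1}}>C+\delta.\]
Since $(o_{j-1}|o_{j+1})_{o_j}\leq C$, hyperbolicity gives the claim for $j$.
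Therefore $d(o_0,o_{j+1})\geq d(o_0,o_j)+R-2C-2\delta$, and $\lc(f)\geq R-2C-2\delta$.
\end{proof}

The last two lemmas are purely algebraic.
We call two elements of a subset $X$ of a group \textit{linked} if some element of $X$ commutes with both.
In particular, commuting elements of $X$ are linked.

\begin{lem}\label{lem:diff}
Let $X$ generate a group $\Gamma$, and suppose that any two elements of $X$ are joined by a finite sequence in $X$ whose consecutive terms are linked.
Then $N=\langle xy^{-1}\mid x,y\in X\rangle$ is normal in $\Gamma$ and contains $[\Gamma,\Gamma]$.
\end{lem}
\begin{proof}
If $x,y\in X$ commute with $p\in X$, then $x^{-1}y=(px^{-1})(yp^{-1})\in N$.
Multiplying along sequences, we find that $x^{-1}y\in N$ for all $x,y\in X$, and that $N$ is generated by the elements $xy^{-1}$ with $x,y$ linked.
For such $x,y,p$, and for $q\in X$ and $\epsilon=\pm1$, we have
\[q^\epsilon(xy^{-1})q^{-\epsilon}=(q^\epsilon p^{-\epsilon})(xy^{-1})(q^\epsilon p^{-\epsilon})^{-1}\in N.\]
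So $N$ is normal, and $\Gamma/N$ is cyclic.
\end{proof}

\begin{lem}\label{lem:conj}
Let $\Gamma=\langle f,x\rangle$ be a group, and set $x_i=f^ixf^{-i}$.
If some $x_j$ commutes with both $x_0$ and $x_1$, then $\langle f,xfx^{-1}\rangle$ contains $[\Gamma,\Gamma]$.
\end{lem}
\begin{proof}
The elements $x_i$ and $x_{i+1}$ commute with $x_{i+j}$, so Lemma~\ref{lem:diff} applies to the group generated by $X=\{x_i\mid i\in\Z\}$.
The resulting subgroup $N$ is normalized by $x$ and by $f$.
It contains $x_0x_1^{-1}=[x,f]$, and hence it contains $[\Gamma,\Gamma]$.
Finally, $N$ is generated by the elements $x_ix_{i+1}^{-1}=f^i(xfx^{-1})f^{-i-1}$, which lie in $\langle f,xfx^{-1}\rangle$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:A} and~\ref{thm:C}}
Throughout this section we use the first model of $\Sg$ when $g\geq 2$.
Since $\mathcal{M}_2=\mathcal{H}_2$ and $\mathcal{M}_1=\mathcal{H}_1=\mathrm{SL}_2(\Z)$, Theorem~\ref{thm:A} is a consequence of Theorems~\ref{thm:M}, \ref{thm:H} and~\ref{thm:torus} below.

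\begin{thm}\label{thm:M}
Let $g\geq3$, and set $f_k=S^{2g-1}t_\beta^k$.
Then $f_k$ and $t_\beta f_kt_\beta^{-1}$ generate $\M$ for every $k\in\Z$.
For large $k$, the element $f_k$ is pseudo-Anosov, and its dilatation tends to infinity with $k$.
\end{thm}
\begin{proof}
Put $T=S^{2g-1}=\iota S^{-2}$.
As $2g-1$ is prime to $4g+2$, we have $\langle T\rangle=\langle S\rangle$.
By Theorem~\ref{thm:known}(4), this gives $\langle f_k,t_\beta\rangle=\langle T,t_\beta\rangle=\M$.

We next compute $T(\beta)$.
Orient $\alpha_1,\alpha_3,\alpha_5$ as boundary curves of $\Sigma^+$.
Each of $\alpha_2$ and $\alpha_4$ enters $\Sigma^+$ once and leaves it once, so they can be oriented in such a way that $\hat\imath(\alpha_i,\alpha_{i+1})=1$ for $1\leq i\leq4$.
For these $i$, the element $S^{-1}$ takes $\alpha_i$ to $\epsilon_i\alpha_{i+1}$ with $\epsilon_i=\pm1$, and the signs are all equal because $\hat\imath$ is preserved.
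Thus $S^{-2}$ takes the chain $\alpha_1,\alpha_2,\alpha_3$ to the chain $\alpha_3,\alpha_4,\alpha_5$ respecting orientations.
It follows that $S^{-2}(\beta_2^+)=\beta_4^+$, and hence $T(\beta)=\beta_4^-$.

So $f_k(\beta)=\beta_4^-$ is disjoint from $\beta$, and $t_\beta$ commutes with $f_kt_\beta f_k^{-1}$.
Lemma~\ref{lem:conj} with $j=0$ shows that $\langle f_k,t_\beta f_kt_\beta^{-1}\rangle$ contains $[\M,\M]=\M$.

It remains to check the hypotheses of Lemma~\ref{lem:dil} for $T$ and $\beta$.
The set of essential curves disjoint from all $T^j(\beta)$ is invariant under $T$ and $t_\beta$, hence under $\M$, and so it is empty.
If $\hat\imath(\beta,T^j(\beta))$ vanished for all $j\geq1$, then the classes of the curves $T^j(\beta)$ would span a nonzero isotropic subspace of $H_1(\Sg;\mathbb{R})$ invariant under $T$ and $t_\beta$.
This is impossible, since $\M$ acts irreducibly.
\end{proof}

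\begin{thm}\label{thm:H}
Let $g\geq2$, and set $h_k=s\sigma_{2g+1}^k$.
If $k\equiv-2g \pmod{n(n-1)}$, then $h_k$ and $\sigma_1h_k\sigma_1^{-1}$ generate $\H$.
For large $k$, the element $h_k$ is pseudo-Anosov, and its dilatation tends to infinity with $k$.
\end{thm}
\begin{proof}
The second assertion follows from Lemma~\ref{lem:dil}, since the $\langle s\rangle$-orbit of $\alpha_{2g+1}$ consists of all the $\alpha_i$.

We have $h_k=\sigma_1\cdots\sigma_{2g}\sigma_{2g+1}^{k+1}$, and $h_k(\alpha_i)=\alpha_{i+1}$ for $1\leq i\leq 2g-1$.
Hence $\langle h_k,\sigma_1\rangle$ contains $\sigma_1,\ldots,\sigma_{2g}$ and $\sigma_{2g+1}^{k+1}$.
It also contains $\sigma_{2g+1}^2=(\sigma_1\cdots\sigma_{2g-1})^{2g}$.
As $k$ is even, $\langle h_k,\sigma_1\rangle=\H$.
The element $h_k^3\sigma_1h_k^{-3}=\sigma_4$ commutes with $\sigma_1$ and with $h_k\sigma_1h_k^{-1}=\sigma_2$.
By Lemma~\ref{lem:conj}, the subgroup $\langle h_k,\sigma_1h_k\sigma_1^{-1}\rangle$ contains $[\H,\H]$.

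The abelianization of $\H$ is generated by the common class of the $\sigma_i$, whose order divides $n(n-1)$ because $s^n=1$.
Since $2g+1+k\equiv1\pmod{n(n-1)}$, the element $h_k$ represents this class.
So the subgroup is all of $\H$.
\end{proof}

\begin{thm}\label{thm:torus}
If $A$ and $B$ generate $\mathrm{SL}_2(\Z)$ and have the same trace $\tau$, then $\tau=\pm2$.
In particular, they are not Anosov.
\end{thm}
\begin{proof}
Let $C$ be $B$ or $B^{-1}$, and put $N=A-C$.
By the Cayley--Hamilton theorem, $AN+NC=A^2-C^2=\tau N$.
Hence, modulo any prime $p$, the image of $N$ is invariant under $A$, and so also under $C=A-N$.
The group $\mathrm{SL}_2(\Z/p\Z)$ is not cyclic and preserves no line, so $N$ is invertible modulo $p$.
Therefore $\det N=2-\tr(AC^{-1})$ equals $\pm1$.
Thus $\tr(AB)$ and $\tr(AB^{-1})$ lie in $\{1,3\}$.
Their sum is $\tau^2$, which must then be $4$.
\end{proof}

For the first half of Theorem~\ref{thm:C}, we use the root of a Dehn twist due to Margalit and Schleimer \cite{MS}, in the form given in \cite[Lemma 2.7]{HM}.
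Set
\[\kappa=\sigma_1^2\sigma_2\cdots\sigma_{2g-1},\qquad \mathcal{R}=\kappa^{g-1}\sigma_{2g+1}^{-1}.\]
The chain relation $\kappa^{2g-1}=\sigma_{2g+1}^2$ gives $\mathcal{R}^{2g-1}=\sigma_{2g+1}^{-1}$ and $\mathcal{R}^{-2}=\kappa$.
So $\mathcal{R}$ fixes $\alpha_{2g+1}$ and has infinite order.

\begin{thm}\label{thm:red}
Let $g\geq3$ and $h=t_\beta u$.
Then $\mathcal{R}$ and $h\mathcal{R}h^{-1}$ generate $\M$.
\end{thm}
\begin{proof}
Let $G$ be the subgroup that they generate.
It contains $\kappa$, $h\kappa h^{-1}$ and $h\sigma_{2g+1}h^{-1}=\sigma_1$.
Conjugating $\sigma_1$ by powers of $\sigma_1^{-1}\kappa=\sigma_1\cdots\sigma_{2g-1}$, we obtain $\sigma_1,\ldots,\sigma_{2g-1}\in G$.

The curves $\alpha_2,\ldots,\alpha_{2g-1}$ lie in one $\langle\kappa\rangle$-orbit.
Applying $h$, we see that the curves $t_\beta(\alpha_j)$ with $3\leq j\leq 2g$ lie in one $G$-orbit.
For $j=3,4,2g$, these curves are $\alpha_3$, $\sigma_4^{-1}(\beta)$ and $\alpha_{2g}$.
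Since $\sigma_3,\sigma_4\in G$, it follows that $t_\beta,\sigma_{2g}\in G$.
Theorem~\ref{thm:known}(2) now gives $G=\M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The first half is Theorem~\ref{thm:red} for $g\geq3$, and \cite[Theorem 1.4]{HM} for $g\leq2$.

If the conjugates of $f$ generate $\H$, then $f$ generates the abelianization of $\H/\langle\iota\rangle$, which has order $4g+2$.
For $g\geq2$, a periodic element of $\H/\langle\iota\rangle$ is a rotation of the sphere preserving $2g+2$ marked points, so its order is at most $2g+2$.
For $g=1$, the quotient is $\mathrm{PSL}_2(\Z)$, with abelianization of order $6$ and torsion of order at most $3$.
In both cases $f$ is not periodic.
\end{proof}

\section{Proofs of Theorems~\ref{thm:B} and~\ref{thm:D}}
Both theorems follow from Theorems~\ref{thm:data} and~\ref{thm:family} below.

\begin{thm}\label{thm:data}
For $g\geq4$, there are elements $w,\rho,\eta,z,\phi$ of $\M$ with the following properties:
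\begin{enumerate}
\item[(a)] $w^2=1$, $\eta w\eta^{-1}=\rho w$ and $\eta\rho=\rho\eta$;
\item[(b)] $z$ commutes with $w$;
\item[(c)] $\phi$ is pseudo-Anosov and commutes with $w$ and $\rho$;
\item[(d)] $\rho$ and $z\rho z^{-1}$ generate $\M$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:family}
For elements as in Theorem~\ref{thm:data}, set $F_k=z\eta\phi^k$.
\begin{enumerate}
\item[(1)] For every $k\in\Z$, the involutions $F_k^{-1}wF_k$, $w$ and $F_kwF_k^{-1}$ generate $\M$.
\item[(2)] For every $k\in\Z$, the conjugate elements $F_k$ and $wF_kw$ generate $\M$.
\item[(3)] We have $\lc(F_k)\to\infty$ as $k\to\infty$ or as $k\to-\infty$.
\end{enumerate}
\end{thm}
\begin{proof}
By (a), we have $\eta^{-1}w\eta=\rho^{-1}w$.
Using (b) and (c), we obtain
\[F_k^{-1}wF_k=\rho^{-1}w,\qquad F_kwF_k^{-1}=z\rho z^{-1}w.\]
So (1) follows from (d), and in particular $\M=\langle w,F_k\rangle$.
The subgroup $\langle F_k,wF_kw\rangle$ is normalized by $w$ and $F_k$, and the quotient by it has order at most two.
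Since $\M$ is perfect, (2) follows.

The element $w$ fixes $\phi^+$ and $\phi^-$, and $\M=\langle w,F_0\rangle$ does not preserve $\{\phi^+,\phi^-\}$.
Hence $F_0(\phi^+)\neq\phi^-$ or $F_0(\phi^-)\neq\phi^+$.
Lemma~\ref{lem:hyp}, applied to $\phi$ or to $\phi^{-1}$, gives (3).
\end{proof}

The proof of Theorem~\ref{thm:data} depends on the parity of $g$, and it uses Lemmas~\ref{lem:class}--\ref{lem:even}.
Given a subgroup $L$ of $\M$, we write $x\sim y$ for curves $x,y$ with $t_xt_y^{-1}\in L$.
This is an $L$-invariant equivalence relation.
Thus an element of $L$ preserves an equivalence class as soon as it takes one curve of the class into the class.

\begin{lem}\label{lem:class}
Let $g\geq3$.
If all the curves $a_j,b_j,c_j$ are equivalent, or if $\alpha_1,\ldots,\alpha_{2g},\beta$ are equivalent, then $L=\M$.
\end{lem}
\begin{proof}
In both cases the twists about these curves generate $\M$, and any two of the curves are joined by a sequence in which consecutive curves are disjoint.
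By Lemma~\ref{lem:diff}, the subgroup $L$ contains $[\M,\M]=\M$.
\end{proof}

For odd genus we use the second model, and we abbreviate $t_{a_j},t_{b_j},t_{c_j}$ to $A_j,B_j,C_j$.
We set
\[z_j=C_{j-1}C_jB_jA_j=r^jz_0r^{-j}.\]
Note that $z_i$ and $z_j$ commute unless $i-j\equiv\pm1\pmod g$.

\begin{lem}\label{lem:odd}
For $g\geq5$, the subgroup $L=\langle r,z_0\rangle$ equals $\M$.
\end{lem}
\begin{proof}
Put $p=C_{-1}(b_0)$ and $q=C_1(b_1)$.
We have
\[z_0(c_0,c_1,b_1,a_1)=(p,\,c_1,\,C_0(b_1),\,a_1).\]
Together with the braid relation, this gives
\begin{align*}
[z_0,z_1]&=t_p\,C_1\cdot C_0B_1C_0^{-1}\cdot A_1\cdot A_1^{-1}B_1^{-1}C_1^{-1}C_0^{-1}\\
&=t_p\,C_1\bigl(C_0B_1C_0^{-1}B_1^{-1}C_0^{-1}\bigr)C_1^{-1}\\
&=t_p\,C_1B_1^{-1}C_1^{-1}=t_pt_q^{-1}.
\end{align*}
So $p\sim q$.
Since $z_{-1}(b_0,q)=(p,q)$, we get $b_0\sim q$.
Since $z_2(b_0,b_1)=(b_0,q)$, we then get $b_0\sim b_1$.
Applying powers of $r$, we see that all $b_j$ lie in one class $\mathcal{E}$.
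This class is preserved by $r$, and also by $z_0$ because $z_0$ fixes $b_2$.
Hence $\mathcal{E}$ is $L$-invariant.

It follows that $c_0=z_0^{-1}z_{-1}(b_0)$ lies in $\mathcal{E}$, and so do all $c_j$.
The twist $B_2$ commutes with every factor of $z_0$, so $L$ contains
\[(B_2C_0^{-1})(B_2C_{-1}^{-1})z_0=B_2^2B_0A_0.\]
This element takes $b_0$ to $a_0$.
Therefore all $a_j$ lie in $\mathcal{E}$, and Lemma~\ref{lem:class} applies.
\end{proof}

For even genus we use the first model.
For even $i\in\Z/n\Z$, we set
\[x_i=\sigma_{i-1}\sigma_{i+1}\sigma_i,\qquad D_i^\pm=t_{\beta_i^\pm},\qquad y_i^\pm=x_i(D_i^\pm)^{-1}.\]
The elements $x_i,D_i^+,D_i^-$ commute with each other.
Since $x_i$ is conjugate to $\sigma_{i-1}\sigma_i\sigma_{i+1}$ by $\sigma_{i+1}$, the chain relation gives $x_i^4=D_i^+D_i^-$.

\begin{lem}\label{lem:even}
For even $g\geq4$, the subgroup $L=\langle\iota s^2,y_0^+\rangle$ equals $\M$.
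\end{lem}
\begin{proof}
As $g+1$ is odd, $(\iota s^2)^{g+1}=\iota$.
So $L$ contains $\iota$ and $s^2$, and hence all $y_i^+$ and $y_i^-$.
From $y_i^+y_i^-=x_i^{-2}$ and $(y_i^+)^2=x_i^2(D_i^+)^{-2}$, we obtain
\begin{equation}\label{eq:squares}
x_i^2\in L,\qquad (D_i^+)^2\in L.
\end{equation}

First, we show that $\alpha_1$ and $\beta_0^+$ lie in the same $L$-orbit.
We have
\begin{equation}\label{eq:y2}
y_2^+(\alpha_1)=\sigma_3\sigma_1\sigma_2(\alpha_1)=\sigma_3(\alpha_2).
\end{equation}
The twist $\sigma_3$ commutes with $y_0^+$, and $(D_0^+)^{-1}(\alpha_2)=\sigma_2(\beta_0^+)$.
Moreover, $\sigma_{-1}$ and $\sigma_0$ commute with $\sigma_2$ and fix $\beta_0^+$.
Hence
\begin{align*}
y_0^+y_2^+(\alpha_1)&=\sigma_3\,\sigma_{-1}\sigma_1\sigma_0\,\sigma_2(\beta_0^+)\\
&=\sigma_3\sigma_1\sigma_2(\beta_0^+)=x_2(\beta_0^+)=y_2^-(\beta_0^+),
\end{align*}
where the last equality holds because $\beta_2^-$ is disjoint from $\beta_0^+$.
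This proves the assertion.
By \eqref{eq:squares}, it follows that $\sigma_1^2\in L$, and so $\sigma_i^2\in L$ for all odd $i$.

Second, we show that the $\alpha_i$ with $i$ odd are all equivalent.
For even $i$, put $\tau_i=\sigma_i\sigma_{i-1}\sigma_{i+1}\sigma_i$.
This element interchanges $\alpha_{i-1}$ and $\alpha_{i+1}$, and it fixes the other $\alpha_j$ with $j$ odd.
Let $\Theta=\tau_2\tau_4\cdots\tau_{n-2}$, so that $\sigma_1\Theta=\Theta\sigma_{n-1}$.
Commuting disjoint twists, we find that
\[s^2=\sigma_1(\sigma_2\sigma_1)(\sigma_3\sigma_2)\cdots(\sigma_{n-1}\sigma_{n-2})\sigma_{n-1}=\sigma_1\Theta\sigma_{n-1}=\Theta\sigma_{n-1}^2.\]
On the other hand, $x_i^2=\tau_i\sigma_{i-1}\sigma_{i+1}$.
In the product $x_2^2x_4^2\cdots x_{n-2}^2$ of $g$ factors, move the twists $\sigma_{i\pm1}$ to the right past the later $\tau_j$.
Then $\sigma_{i-1}$ is unchanged and $\sigma_{i+1}$ becomes $\sigma_{n-1}$.
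Therefore
\[s^{-2}x_2^2x_4^2\cdots x_{n-2}^2=\sigma_1\sigma_3\cdots\sigma_{n-3}\,\sigma_{n-1}^{g-2}.\]
The left side is in $L$ by \eqref{eq:squares}, and $\sigma_{n-1}^{g-2}\in L$ because $g$ is even.
So $L$ contains $\sigma_1\sigma_3\cdots\sigma_{n-3}$ and its conjugate $\sigma_3\sigma_5\cdots\sigma_{n-1}$ by $s^2$.
Thus $\alpha_1\sim\alpha_{n-1}$.
Applying powers of $s^2$, we see that all $\alpha_i$ with $i$ odd lie in one class $\mathcal{E}$.

Finally, $\mathcal{E}$ is preserved by $\iota s^2$, and also by $y_0^+$, which fixes $\alpha_3$.
So it is $L$-invariant.
By the first step it contains $\beta_0^+$, and hence $\beta=\beta_2^+$.
By \eqref{eq:y2} it contains $\sigma_3(\alpha_2)$, which the element $\sigma_5\sigma_3^{-1}$ of $L$ takes to $\alpha_2$.
Therefore $\mathcal{E}$ contains all $\alpha_i$, and Lemma~\ref{lem:class} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:data}]
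Suppose that $g\geq5$ is odd.
We take
\[w=v,\quad \rho=r,\quad \eta=r^{(g+1)/2},\quad z=z_0,\quad \phi=\prod_jA_jC_j\cdot\prod_jB_j^{-1}.\]
Properties (a) and (b) follow from \eqref{eq:sym2}.
The multicurves $\bigcup_j(a_j\cup c_j)$ and $\bigcup_jb_j$ fill $\Sg$ and are invariant under $r$ and $v$, so Theorem~\ref{Penner} gives (c).
As $g\geq5$, the element $z_3$ commutes with $z_0$ and $z_1$.
Hence (d) follows from Lemmas~\ref{lem:odd} and~\ref{lem:conj}, since $\M$ is perfect.

Suppose that $g\geq4$ is even.
The involution $u$ permutes the two curves $\beta_0^\pm$, and $\iota$ interchanges them.
Let $w$ be the one of $u$ and $\iota u$ that fixes $\beta_0^+$, and take
\[\rho=\iota s^2,\quad \eta=s,\quad z=y_0^+,\quad \phi=(\sigma_1\sigma_3\cdots\sigma_{n-1})(\sigma_0\sigma_2\cdots\sigma_{n-2})^{-1}.\]
By \eqref{eq:sym}, we have $ws^{-1}w=\iota s$, and so $sws^{-1}=\iota s^2w$.
This gives (a).
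Property (b) holds because $w$ fixes $\alpha_0$ and $\beta_0^+$ and interchanges $\alpha_{-1}$ and $\alpha_1$.
The odd and the even $\alpha_i$ form two multicurves which fill $\Sg$ and are invariant under $\rho$ and $w$, so Theorem~\ref{Penner} gives (c).
The element $\rho^jz\rho^{-j}$ is supported in a regular neighborhood of $\alpha_{2j-1}\cup\alpha_{2j}\cup\alpha_{2j+1}$.
As $n\geq10$, the neighborhood for $j=3$ is disjoint from those for $j=0$ and $j=1$.
Hence (d) follows from Lemmas~\ref{lem:even} and~\ref{lem:conj}.
\end{proof}

\begin{proof}[Proofs of Theorems~\ref{thm:B} and~\ref{thm:D}]
Theorem~\ref{thm:D} is part (1) of Theorem~\ref{thm:family}.
Theorem~\ref{thm:B} follows from parts (2) and (3), because an element with $\lc>0$ is pseudo-Anosov.
\end{proof}

By part (1) of Theorem~\ref{thm:family} and the result of Guo and Sun \cite{GS}, elements as in Theorem~\ref{thm:data} do not exist for $g=3$.
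An extension of Theorem~\ref{thm:B} to that genus would therefore need a different construction.

\end{document}
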